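\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Double points of generic symplectic immersions]
{The double points of a generic symplectic\\ or quasi-symplectic immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domitrz, Janeczko and Zhitomirskii classified immersed $k$-dimensional
submanifolds of a symplectic $2n$-manifold at a generic double point. For
$n<k\le 2n-2$ a generic immersion may have other double points as well. We give
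a complete system of invariants valid at all of them, for every even $k$ and for
odd $k<6n/5$. It consists of a closed 2-form, a polynomial, and discrete
invariants whose values we count exactly. For odd $k>6n/5$ further moduli appear.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double points}
A submanifold of a symplectic manifold on which the symplectic form has maximal
rank is called symplectic or quasi-symplectic, according as its dimension is even
or odd. A transversal double point of an immersed submanifold of this kind is a
tuple of germs at $0$
\begin{equation}\label{tu}
(\R^{2n},\ \omega,\ S_1,\ S_2)_0,
\end{equation}
where $S_1,S_2$ are transversal symplectic or quasi-symplectic submanifolds of
dimension $k$. Two tuples are \emph{equivalent} if a local diffeomorphism takes
one to the other. We keep the strata ordered; for unordered strata one applies
our results to both orderings. Everything is smooth, or everything is
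real-analytic. Throughout,
\[
n<k\le 2n-2,\qquad r=2n-k,\qquad s=[r/2].
\]

The manifold $Q=S_1\cap S_2$ has dimension $2(k-n)$ and carries the closed form
$\omega_Q=\omega|_{TQ}$. Let $V=T\R^{2n}|_Q$, and let $E_i\subset V$ be the
skew-orthogonal complement of $TS_i$. Then $E=TQ^\perp=E_1\oplus E_2$. In frames
of $E_1,E_2$ the matrix of $\omega|_E$ is $P(1,z)$, where $z\in Q$ and
\begin{equation}\label{P}
P(t,z)=\begin{pmatrix}tA(z)&C(z)\\-C(z)^\top&B(z)\end{pmatrix}.
\end{equation}
We call $\chi(t,z)=\Pf P(t,z)$ the \emph{characteristic polynomial}. It has degree
at most $s$ in $t$, and is always considered up to a non-vanishing factor
depending on $z$. The tuple has \emph{finite type} if $\chi(t,0)\not\equiv0$. This
is automatic for even $k$, since $A$ and $B$ are then invertible.

\subsection{Earlier results}
Domitrz, Janeczko and Zhitomirskii \cite{DJZ} classified an open dense set of
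double points for every $k<2n$. In our notation their main theorem for $k>n$
reads as follows.

\begin{thm}[{\cite[Theorem 4.2]{DJZ}}]\label{thm-DJZ}
For tuples such that $\chi(t,0)$ has $s$ distinct roots, none equal to $0$ or $1$,
the triple $(Q,\omega_Q,\chi)$ up to diffeomorphism is a complete invariant.
\end{thm}

The roots of $\chi(t,z)$ are then the characteristic Hamiltonians of \cite{DJZ},
and their values at $0$ are the characteristic numbers. The regularity conditions
2, 3, 4 of that paper say that $\chi(1,0)\ne0$, $\chi(0,0)\neq0$ and
$\deg\chi(t,0)=s$.

For $k\le n$ the double points of a generic immersion are isolated or absent, and
\cite{DJZ} covers them all. For $k>n$ it does not. Along hypersurfaces of $Q$,
which no small perturbation removes, roots collide, a root passes through $0$, or
$\omega_Q$ degenerates. As the dimensions grow, arbitrarily complicated Jordan
structures become unavoidable.

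Related work includes Darboux theorems for pairs of submanifolds \cite{MR},
neighbourhood theorems for orthogonal crossings \cite{Gu}, normal forms of tuples
of functions on a symplectic space \cite{Ko}, and the case $k=2n-1$ \cite{Me}.
Versal deformations of matrices \cite{Ar} and of pairs of skew-symmetric matrices
\cite{Dm} describe collisions of eigenvalues up to a change of parameters. In our
problem the parameter space $Q$ carries the form $\omega_Q$, so the parameters
cannot be changed freely.

\subsection{All double points of a generic immersion}
In section \ref{sec-inv} we define \emph{versal} tuples by a transversality
condition, and attach to them discrete invariants called \emph{symbols}. Versality
puts no restriction on the values of the roots, on their multiplicities, or on the
rank of $\omega_Q$ at $0$. The theorems of section \ref{sec-main} give the
following statement. Generic means belonging to a residual set in the Whitney
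$C^\infty$ topology.

\begin{thm}\label{thm-intro}
{\rm(a)} The triple $(Q,\omega_Q,\chi)$ and the symbols form a complete system of
invariants of versal tuples. For a fixed triple the number of possible
collections of symbols is an explicit power of $2$, which can be read off $\chi$.

{\rm(b)} If $k$ is even, or if $k$ is odd and $5k<6n$, then every double point of a
generic symplectic or quasi-symplectic immersion is versal.

{\rm(c)} In the remaining case, $k$ odd and $5k>6n$, there is a non-empty open set
of quasi-symplectic immersions having a double point which lies in a continuous
family of pairwise non-equivalent tuples with the same triple $(Q,\omega_Q,\chi)$.
\end{thm}

The tuples of Theorem \ref{thm-DJZ} are versal and have no symbols, so (a)
contains that theorem. The symbols are needed already for $6$-manifolds in $\R^8$.
In case (c), part (a) still applies to a generic immersion outside a subset of
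codimension at least $s+1$ in $Q$; we do not classify the points of this subset.
As in \cite{DJZ}, the data on $Q$ are taken up to diffeomorphism, and only two
branches are considered. A generic immersion has no triple points if $3k<4n$.

\subsection{Tools}
From symplectic geometry we need the following.

\begin{prop}\label{prop-Darboux}
{\rm(i) (\cite[Proposition 1.6]{DJZ})} Let two germs of closed 2-forms of maximal
rank agree at all points of a submanifold $Q$. In odd dimension assume that their
kernel is not tangent to $Q$. Then they are related by a diffeomorphism which is
the identity to first order along $Q$.

{\rm(ii) (\cite{MR})} Let $S_1,S_2$ be transversal. Two germs of symplectic forms
which agree at all points of $S_1\cap S_2$ and have equal pullbacks to each $S_i$
are related by a diffeomorphism fixing $S_1\cup S_2$ pointwise.
\end{prop}

Let $\F$ be $\R$ or $\CC$. For a skew-symmetric $4\times4$ matrix $\Omega$, let
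$\Omega^*$ be obtained by interchanging the entries $\Omega_{14}$ and
$\Omega_{23}$.

\begin{prop}\label{prop-alg}
Let $c$ denote an $m\times m$ matrix and $\Omega$ a skew-symmetric $2m\times2m$
matrix, with independent entries, over $\F$.

{\rm(i) (Frobenius, Marcus--Westwick; see \cite[section 7]{BGL})} A linear
automorphism multiplying $\det c$ by a constant is $c\mapsto g_1^\top cg_2$ or
$c\mapsto g_1^\top c^\top g_2$. One multiplying $\Pf\Omega$ by a constant is
$\Omega\mapsto\pm g^\top\Omega g$ or, if $m=2$, $\Omega\mapsto\pm g^\top\Omega^*g$.

{\rm(ii) (\cite{GN,JP}; see \cite{GM} for this formulation)} A polynomial vector
field annihilating $\det c$, resp.\ $\Pf\Omega$, has the form $X_1^\top c+cX_2$,
resp.\ $X^\top\Omega+\Omega X$, with traceless polynomial matrices $X_1,X_2,X$.

{\rm(iii) (\cite{BV,DS})} The variety of complex matrices of rank at most a given
number is normal. The entries of the product of two matrices of indeterminates
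generate a radical ideal.
\end{prop}

\begin{prop}[\cite{KR}, and \cite{vD} over $\R$]\label{prop-KR}
Let $\fk\oplus\fp$ be a reductive symmetric Lie algebra over $\F$. There are
finitely many nilpotent orbits in $\fp$. Every nilpotent $e\in\fp$, $e\ne0$, lies
in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\fk$ and $f\in\fp$.
\end{prop}

We also use the multijet transversality theorem \cite{GG}, the faithful flatness
of formal over convergent power series, and the flatness of smooth over analytic
germs \cite{Ma}.

\subsection{Structure of the paper}
Section \ref{sec-lin} reduces the problem to vector bundles over $Q$. In section
\ref{sec-inv} we split these bundles into blocks and construct the symbols.
Section \ref{sec-blocks} shows that a versal block is determined by its
characteristic polynomial and its symbol. The final theorems, normal forms and
examples are in section \ref{sec-main}.

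\section{Linearization theorems}\label{sec-lin}

Two tuples with the same $Q$ are \emph{equivalent over $Q$} if there is an
equivalence fixing $Q$ pointwise. The next theorem is proved in the same way as
\cite[Theorem 2.4]{DJZ}, where $\omega_Q$ is assumed symplectic.

\begin{thm}\label{thm-lin}
Two tuples of finite type are equivalent over $Q$ if and only if there is a
symplectic bundle isomorphism $V\to V'$ which is the identity on $TQ$ and takes
$E_i$ to $E_i'$.
\end{thm}

\begin{proof}
The differential of an equivalence is such an isomorphism. Conversely, take for
both tuples coordinates $(z,w_1,w_2)$ with $S_i=\{w_i=0\}$. The isomorphism is the
differential along $Q$ of a diffeomorphism of the form
\[
(z+h_1(z)w_1+h_2(z)w_2,\ g_1(z)w_1,\ g_2(z)w_2).
\]
So we may assume that $\omega=\omega'$ at all points of $Q$. For odd $k$ the kernel
$\ell_i=E_i\cap TS_i$ is not tangent to $Q$ at $0$, since otherwise it would lie
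in $\ker P(t,0)$ for all $t$. Proposition \ref{prop-Darboux}(i) gives
diffeomorphisms $\phi_i$ of $S_i$ matching the pullbacks of the two forms. The map
$\phi_1(z,0,w_2)+\phi_2(z,w_1,0)-(z,0,0)$ extends both and is the identity to first
order along $Q$. After applying it we use Proposition \ref{prop-Darboux}(ii).
\end{proof}

\begin{thm}\label{thm-real}
Let $V\supset TQ$ be a symplectic bundle of rank $2n$ inducing a closed form
$\omega_Q$. Let $TQ^\perp=E_1\oplus E_2$, where $E_i$ are subbundles of rank $r$ on
which the form has maximal rank. Then these data come from a tuple \eqref{tu}.
\end{thm}

\begin{proof}
Identify $V$ with the tangent bundle of $Q\times\R^{2r}$ along $Q$ so that
$E_i^\perp$ is tangent to $S_i=\{w_i=0\}$. In the coordinates $w^j$ of $\R^{2r}$ the
form on $V$ is
$\omega_Q+\sum dw^j\wedge\theta_j+\sum R_{ij}\,dw^i\wedge dw^j$, with 1-forms
$\theta_j$ and functions $R_{ij}$ on $Q$. Put
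$\omega=\omega_Q+d(\sum w^j\theta_j+\sum R_{ij}w^idw^j)$.
\end{proof}

\begin{lem}\label{lem-Witt}
An isomorphism between subbundles of two germs of symplectic bundles of the same
rank, preserving the restricted forms, extends to a symplectic isomorphism.
\end{lem}

\begin{proof}
The map taking a tuple of independent vectors to its Gram matrix is a submersion.
By Witt's theorem its fibres are the orbits of the symplectic group. Apply the
implicit function theorem.
\end{proof}

\section{Blocks, versal tuples and symbols}\label{sec-inv}

In this section all tuples have finite type.

\subsection{Splitting into blocks}\label{ss-split}
Write $P(1,z)=D+O$ with $D=\diag(A,B)$. Then $\Pf(\tau D+O)=\chi(\tau^2,z)$. Take a
real $\tau_0$ with $\chi(\tau_0^2,0)\neq0$. The operator $(\tau_0D+O)^{-1}D$ is
self-adjoint for $\tau_0D+O$. Its generalized eigenspaces at $z=0$ extend, by
spectral projections, to invariant subbundles of $E\otimes\CC$ which are mutually
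orthogonal for $D$ and $O$. Writing the eigenvalue as $1/(\tau_0-\tau)$, we index
them by $\tau\in\CC\cup\{\infty\}$; they do not depend on $\tau_0$. The involution
$\diag(I,-I)$ interchanges the subbundles with indices $\pm\tau$. Hence the sum of
those with $\tau^2=\lambda$ has the form $E^\lambda=E_1^\lambda\oplus E_2^\lambda$.

Here $\lambda$ runs through the roots of $\chi(t,0)$ and, for odd $k$, the value
$\infty$. The forms $O$, $D+O$, $D$ are non-degenerate on $E^\lambda$ unless
$\lambda=0$, $1$, $\infty$ respectively. So $E_1^\lambda$ and $E_2^\lambda$ have
equal ranks for $\lambda\ne0$, and therefore also for $\lambda=0$. If $\lambda$ is
real or $\infty$ we take the real points of $E^\lambda$ and put $\F=\R$. From each
pair of conjugate non-real roots we keep the one in the upper half-plane and put
$\F=\CC$.

A \emph{block} is a germ of an $\F$-vector bundle $U$ over $Q$ with skew-symmetric
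forms $\alpha,\beta$ such that $\alpha$ is non-degenerate and $N=-\alpha^{-1}\beta$
is nilpotent at $z=0$. Its \emph{pencil} is
\[
M=x\alpha+\beta=\alpha(x-N).
\]
The \emph{$\lambda$-block} of a tuple is defined as follows, all forms being
restricted to $E^\lambda$:
\[
\begin{array}{lllll}
\lambda\ne0,\infty:&U=E_2^\lambda,&\alpha=-C^\top A^{-1}C,&\beta=B-\alpha/\lambda,
 &x=1/\lambda-1/t;\\
\lambda=0:&U=E^0,&\alpha=D,&\beta=O,&x^2=t;\\
\lambda=\infty:&U=E^\infty,&\alpha=O,&\beta=D,&x^2=1/t.
\end{array}
\]
The last two blocks are \emph{graded}: the splitting
$U=E_1^\lambda\oplus E_2^\lambda$ is part of their structure. In the first case,
identifying $E_2^\lambda$ with $E_1^\lambda$ by $A^{-1}C$ gives $A=C=\alpha$ and
$B=\beta+\alpha/\lambda$. So in each case the block and
$(E_1^\lambda\oplus E_2^\lambda,\omega)$ determine each other.

Let $\mathcal R$ be the local ring of quotients of polynomials in $x$, with
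coefficients function germs on $Q$, whose denominator does not vanish at
$(x,z)=(0,0)$. Up to a unit of $\mathcal R$, the Pfaffian of $M$ is $\chi(t,z)$, or
$x^r\chi(x^{-2},z)$ if $\lambda=\infty$. In particular $\chi$ determines the rank of
$U$ and the monic polynomial $\det(x-N)$.

\subsection{The root $1$}
The 1-block is tied to $\omega_Q$. Call an automorphism $g$ of $(U,\beta)$
\emph{inner} if $g=I+H\beta$ for some matrix $H$. Inner automorphisms form a group.
If $\det\beta\ne0$ on a dense set, the condition $g^\top\beta g=\beta$ is equivalent
to
\begin{equation}\label{H}
H-H^\top-H^\top\beta H=0.
\end{equation}

\begin{prop}\label{prop-glue}
Let two tuples have the same triple $(Q,\omega_Q,\chi)$. Then their 1-blocks, if
present, can be identified so that $U=U'$, $\beta=\beta'$, and the following holds.
Suppose that $\det\beta\ne0$ on a dense set, that an inner automorphism takes
$\alpha'$ to $\alpha$, and that the $\lambda$-blocks are isomorphic for all
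$\lambda\ne1$. Then the tuples are equivalent over $Q$.
\end{prop}

\begin{proof}
The bundles $E^\lambda$ with $\lambda\ne1$ are symplectic. The skew-orthogonal
complement of their sum in $V$ is an orthogonal sum $E_1^1\oplus W$, with $W$
symplectic and $TQ\subset W$. The projection of $U=E_2^1$ to $E_1^1$ is the
isomorphism $A^{-1}C$, and it pulls $\omega$ back to $\alpha$. The projection
$j\colon U\to W$ is injective, pulls $\omega$ back to $\beta$, and has image
$TQ^\perp\cap W$. Thus $E_1^1\oplus W=(U,\alpha)\oplus W$, and $E_2^1$ is the graph
of $j$.

By Lemma \ref{lem-Witt} we can identify $W$ with $W'$ by a map which is the identity
on $TQ$. This identifies $U,\beta,j$ with $U',\beta',j'$. Let $g=I+H\beta$ be inner,
with $g^\top\alpha'g=\alpha$. Put $\hat g=I+jHj^\top\omega_W$, where $\omega_W$ is the
matrix of $\omega|_W$. This map is symplectic by \eqref{H}, it is the identity on
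$TQ$, and $\hat gj=jg$. Now $g\oplus\hat g$ and the isomorphisms of the other blocks
give the isomorphism required in Theorem \ref{thm-lin}.
\end{proof}

\subsection{Reduced matrices}
We consider skew-symmetric matrices over $\mathcal R$ or over $\F[[x,z]]$ up to
congruence $M\mapsto G^\top MG$. In the graded cases we always impose the following
parities in $x$.
\begin{itemize}
\item A skew-symmetric matrix has odd diagonal blocks and even off-diagonal blocks
if $\lambda=0$, and the opposite parities if $\lambda=\infty$.
\item A transformation $G$, or an infinitesimal transformation $X$, has even
diagonal blocks and odd off-diagonal blocks.
\end{itemize}
By the Gram--Schmidt process, which respects these parities, the pencil of a block
is congruent over $\mathcal R$ to $J\oplus\Omega$, where $J$ is a standard constant
invertible matrix and $\Omega(0,0)=0$. We call $\Omega$ a \emph{reduced matrix} of
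the block and denote its size by $2m$. For $\lambda=\infty$ we have $m=1$, because
$A$ and $B$ have corank one. For $\lambda=0$,
\begin{equation}\label{abc}
\Omega=\begin{pmatrix}xa&c\\-c^\top&xb\end{pmatrix},
\end{equation}
where $a,b,c$ are $m\times m$ matrices depending on $t=x^2$ and $z$, and $c(0,0)=0$.
We then write $\Omega=(a,b,c)$.

Two matrices are \emph{stably congruent} if they become congruent after adding
invertible summands. The next three lemmas allow us to pass between blocks and
reduced matrices.

\begin{lem}\label{lem-res}
Let $M,M'$ be the pencils of two blocks and $G^\top M'G=M$, where $G=\sum G_ix^i$.
Then $g=\sum G_iN^i$ is an isomorphism of the blocks if $G$ is defined over
$\mathcal R$, and a formal isomorphism if $G$ is formal.
\end{lem}

\begin{proof}
The series for $g$ converges since $N(0)$ is nilpotent. We have
$M'^{-1}=GM^{-1}G^\top$ and $M^{-1}=\sum x^{-i-1}N^i\alpha^{-1}$. These are
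identities of Laurent series on a small circle in the $x$-plane, or, in the formal
case, modulo any power of the ideal $(z)$. Since
$N\alpha^{-1}=\alpha^{-1}N^\top$, the coefficients of $x^{-l-1}$ give
\[
N'^{\,l}\alpha'^{-1}=\sum_{i,j}G_iN^{i+j+l}\alpha^{-1}G_j^\top
=gN^l\alpha^{-1}g^\top .
\]
Taking $l=0,1$ we get $g^\top\alpha'g=\alpha$ and $N'g=gN$. In the graded cases each
term $G_iN^i$ preserves the grading.
\end{proof}

\begin{lem}\label{lem-Higman}
Let $\Omega$ be a skew-symmetric matrix over $\mathcal R$, ungraded or of the form
\eqref{abc}, with $\Pf\Omega(x,0)\not\equiv0$. Then $\Omega$ is stably congruent to
the pencil of a block of the same kind.
\end{lem}

\begin{proof}
This is Higman's linearization trick. A scalar congruence makes $\Omega$ polynomial
in $x$. Suppose its leading term is $x^j\Omega_j$ with $j\ge2$, and put
$Y=\frac12x^{j-1}\Omega_j$. The matrix
\[
\begin{pmatrix}\Omega-x^j\Omega_j&xI&Y\\-xI&0&I\\-Y^\top&-I&0\end{pmatrix}
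\]
has smaller degree, and the Schur complement of its invertible lower right corner
is $\Omega$. In the graded case we give the second summand the grading of the first,
and the third summand the opposite grading. Repeating this step we reach degree
one. The spectral splitting of section \ref{ss-split} writes the result as the sum
of the pencil of a block and a matrix invertible at $(0,0)$.
\end{proof}

Let $\lambda\ne\infty$, and choose a frame of $U$, compatible with the grading, in
which $\alpha$ is constant. Let $K$ be the group of constant matrices preserving
$\alpha$, and $\fp$ the space of constant $\alpha$-self-adjoint matrices. For
$\lambda=0$ we require in addition that elements of $K$ preserve the two summands of
$U$ and elements of $\fp$ interchange them. Then $N$ is a map $Q\to\fp$. If $\fk$ is
the Lie algebra of $K$, then $\fk\oplus\fp$ is a reductive symmetric Lie algebra. It
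is $\mathfrak{gl}$ for $\lambda\neq0$, and the symplectic algebra of $A\oplus(-B)$
for $\lambda=0$.

Let $\mathcal A$ be $\F$ or $\F[[z]]$. For a skew-symmetric matrix $M$ over
$\mathcal A[[x]]$, let $\mathcal T(M)$ be the space of all skew-symmetric matrices
modulo those of the form $X^\top M+MX$. Stable congruence preserves $\mathcal T(M)$,
the classes of the partial derivatives of $M$, and the map
$\mathcal T(M)\to\mathcal A[[x]]/(\Pf M)$ induced by the differential $d\Pf_M$.

\begin{lem}\label{lem-T}
For the pencil of a block, restricted to $z=0$ if $\mathcal A=\F$, the map
$Y\mapsto\alpha Y$ induces an isomorphism
$(\fp\otimes\mathcal A)/[\fk\otimes\mathcal A,N]\to\mathcal T(M)$.
\end{lem}

\begin{proof}
Put $\mathcal JY=\frac12(YN+NY)$. This operator is nilpotent at $z=0$, commutes with
$[\,\cdot\,,N]$, and preserves self-adjoint and skew-adjoint matrices. If $X_+$ and
$X_-$ are the self-adjoint and skew-adjoint parts of $X$, then
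\[
\alpha^{-1}(X^\top M+MX)=2(x-\mathcal J)X_++[X_-,N].
\]
Consider the substitution $\sum x^iY_i\mapsto\sum\mathcal J^iY_i$. It maps the series
$Y$ with $\alpha Y$ skew-symmetric, and of the prescribed parities, onto
$\fp\otimes\mathcal A$. Its kernel consists of the series $(x-\mathcal J)X_+$. It maps
the series $[X_-,N]$ onto $[\fk\otimes\mathcal A,N]$.
\end{proof}

\subsection{Versal tuples}

\begin{defn}\label{def-versal}
Let $\lambda\neq\infty$, and let $K\cdot N(0)\subset\fp$ be the conjugacy class of
$N(0)$. The $\lambda$-block is \emph{versal} if $N\colon Q\to\fp$ is transversal at
$0$ to
\[
K\cdot N(0)\quad\text{for }\lambda=0,1,\qquad\qquad
K\cdot N(0)+\F I\quad\text{for }\lambda\ne0,1 .
\]
A tuple is \emph{versal} if it has finite type and all its blocks with
$\lambda\ne\infty$ are versal.
\end{defn}

The definition does not depend on the frame. For a simple root $\lambda\ne0,1$ we
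have $\fp=\F I$, and the condition is empty.

By Lemma \ref{lem-T}, a block is versal if and only if
\begin{equation}\label{vers}
\begin{gathered}
\text{every class in }\mathcal T(\Omega|_{z=0})\text{ has the form }
(\partial_v\Omega+\mu\,\partial_x\Omega)|_{z=0},\\
v\in T_0Q,\quad\mu\in\F,\qquad\text{with }\mu=0\text{ if }\lambda=0,1 .
\end{gathered}
\end{equation}
Reducing modulo $x$, or modulo $t$ if $\lambda=0$, we see that the reduced matrix of
a versal block is \emph{transversal} in the following sense.
\begin{itemize}
\item For $\lambda\ne0$, the entries $\Omega_{ij}$, $i<j$, have independent
differentials at the origin. For $\lambda=1$ this holds already for $\Omega(0,z)$.
\item For $\lambda=0$, the map $z\mapsto(a,b,c)(0,z)$ is transversal at $0$ to the
orbit of its value under the action of $GL_m\times GL_m$,
\begin{equation}\label{act}
(a,b,c)\mapsto(g_1^\top ag_1,\ g_2^\top bg_2,\ g_1^\top cg_2).
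\end{equation}
\end{itemize}
In the second case $c(0,z)$ is a submersion, so $Z=\{c(0,z)=0\}$ is a submanifold of
$Q$. We write $a_Z,b_Z$ for the restrictions of $a(0,z),b(0,z)$ to $Z$. The entries
above the diagonal of those of $a_Z,b_Z$ that vanish at $0$ have jointly independent
differentials.

It follows that $\chi$ determines $m$. For $\lambda\ne0$ it is the order of vanishing
of $\chi(t,z)$ at $(\lambda,0)$. For $\lambda=0$ it is the order of vanishing of
$\chi(0,z)$ at $0$.

\subsection{Symbols and twists}

\begin{defn}
Consider a versal block with $\lambda\ne1,\infty$ and $m\ge2$. If $\lambda\ne0$, its
\emph{symbol} is the linear part of $\Omega(x,z)$ up to constant congruence. If
$\lambda=0$, its \emph{symbol} consists of the lowest order terms of $a_Z$, $b_Z$ and
$c(0,z)$, up to \eqref{act} with constant $g_1,g_2$. Other blocks have no symbol.
\end{defn}

The linear part of $\Omega$ is the restriction of $dM$ to $\ker M(0,0)$. For
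$\lambda=0$, the form $a_Z\oplus b_Z$ is the restriction of $\partial_xM$ to the bundle
$\ker M(0,z)$ over $Z$. Hence the symbol is invariant under stable congruence, also
a formal one, and it is an invariant of the tuple under equivalence over $Q$.

For each block with a symbol we define a group $\Gamma_\lambda$ of \emph{twists} of
the reduced matrix. It is generated by the following commuting involutions.
\begin{equation}\label{table}
\begin{array}{l|l|c}
\text{root}&\text{image of }\Omega\text{ or of }(a,b,c)&|\Gamma_\lambda|\\ \hline
\lambda\in\R\setminus\{0,1\},\ m=2&-\Omega,\ \ \Omega^*&4\\
\lambda\in\R\setminus\{0,1\},\ m\ge3&-\Omega&2\\
\lambda\notin\R,\ m=2&\Omega^*&2\\
\lambda=0\text{ a multiple root},\ m=2&(-a,-b,c),\ (b,a,c^\top),\ (b,a,c)&8\\
\lambda=0,\text{ other cases with }m\ge2&(-a,-b,c),\ (b,a,c^\top)&4
\end{array}
\end{equation}
In all cases not listed, including blocks without a symbol, $\Gamma_\lambda$ is
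trivial. For $\lambda=0$ and $m=2$ we have $\Pf\Omega=ta_{12}b_{12}-\det c$. So $0$ is
a multiple root of $\chi(t,0)$ exactly when $a$ or $b$ vanishes at the origin. Twists
preserve transversality, and they preserve the Pfaffian up to sign.

\begin{lem}\label{lem-distinct}
If $\Omega$ is transversal and $\gamma\in\Gamma_\lambda$, $\gamma\ne1$, then $\Omega$
and $\gamma\Omega$ have different symbols.
\end{lem}

\begin{proof}
Suppose the symbols agree. Let $\lambda\ne0$. The linear part of $\Omega$ is onto, so
$\gamma Y=g^\top Yg$ for all skew-symmetric $Y$. If $\gamma=-1$, then $g$ preserves
every 2-plane. It is therefore a scalar with square $-1$, which is impossible over
$\R$. The maps $Y\mapsto\pm Y^*$ preserve $\Pf$ and have determinant $-1$. But
$Y\mapsto g^\top Yg$ multiplies $\Pf$ by $\det g$ and has determinant $(\det g)^3$.

Let $\lambda=0$. Transposition is not of the form $c\mapsto g_1^\top cg_2$. So $\gamma$
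fixes $c$, and $g_1=g_2^{-1}$ is a scalar. The lowest order terms of $a_Z,b_Z$ are then
multiplied by positive numbers. This excludes $(-a,-b,c)$. It also excludes
$(\pm b,\pm a,c)$: when these twists belong to $\Gamma_0$, the two lowest order terms
have different degrees or are independent linear forms.
\end{proof}

\section{Blocks with the same characteristic polynomial}\label{sec-blocks}

In this section $\lambda\ne\infty$.

\subsection{Deformations preserving the Pfaffian}

\begin{lem}\label{lem-log}
Let $\Omega$ be a transversal formal reduced matrix. If $Y$ is skew-symmetric and
$d\Pf_\Omega(Y)$ is divisible by $\Pf\Omega$, then $Y=X^\top\Omega+\Omega X$ for some
$X$. The same holds over the polynomial ring when the entries of $\Omega$, or $t$ and
the entries of $a,b,c$, are independent variables.
\end{lem}

\begin{proof}
The polynomial statement implies the formal one by flatness. For $\lambda\ne0$ this is
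because the entries of $\Omega$ are part of a coordinate system. For $\lambda=0$, first
apply \eqref{act} to $\Omega$ and $Y$, regarding the entries of $g_1-I$ and $g_2-I$ as
new variables. Then $(t,a,b,c)$ becomes a submersion. At the end put $g_1=g_2=I$.

We prove the polynomial statement. Subtracting a multiple of $\Omega$, we may assume
that $d\Pf_\Omega(Y)=0$. For $\lambda\ne0$ we apply Proposition \ref{prop-alg}(ii).

Let $\lambda=0$ and write $Y=(\dot a,\dot b,\dot c)$. The matrix
$X=\left(\begin{smallmatrix}X_1&xh_1\\xh_2&X_2\end{smallmatrix}\right)$ produces
\begin{equation}\label{gauge}
\begin{aligned}
\dot a&=X_1^\top a+aX_1+ch_2-h_2^\top c^\top,\\
\dot b&=X_2^\top b+bX_2+h_1^\top c-c^\top h_1,\\
\dot c&=X_1^\top c+cX_2+t(ah_1+h_2^\top b).
\end{aligned}
\end{equation}
Let $\mathcal D$ be the module of all $Y$ with $d\Pf_\Omega(Y)=0$, and
$\mathcal G\subset\mathcal D$ the submodule given by \eqref{gauge} with $\tr X=0$. Both
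are graded if $a,b$ have weight $1$ and $c,t$ have weight $2$. By Nakayama's lemma it
suffices to prove that $\mathcal D=\mathcal G+t\mathcal D$. We have
\begin{equation}\label{expand}
\pm\Pf\Omega=\det c+t\sum_{i<j,\ p<q}\pm a_{ij}b_{pq}\,c^{ij}_{pq}+O(t^2),
\end{equation}
where $c^{ij}_{pq}$ is the minor obtained by deleting rows $i,j$ and columns $p,q$.

Let $Y\in\mathcal D$. At $t=0$ the field $\dot c$ annihilates $\det c$. By Proposition
\ref{prop-alg}(ii), subtracting an element of $\mathcal G$ makes $\dot c$ divisible by
$t$. If $m=1$ we are done. Otherwise take the coefficient of $t$ in
$d\Pf_\Omega(Y)=0$ at a complex point where $c$ has corank $2$. The differential of
$\det$ vanishes there. With $\Pi_1=\ker c^\top$, $\Pi_2=\ker c$, and $\dot a,\dot b$
taken at $t=0$, we obtain
\[
\dot a|_{\Pi_1}\otimes b|_{\Pi_2}+a|_{\Pi_1}\otimes\dot b|_{\Pi_2}=0 .
\]
Consider the variety of all $(a,b,c)$ with $c$ of corank at least $2$. The function
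\[
\rho=\dot a|_{\Pi_1}/a|_{\Pi_1}=-\dot b|_{\Pi_2}/b|_{\Pi_2}
\]
is regular on it, except possibly where the corank exceeds $2$ or both denominators
vanish. These sets have codimension at least $2$. By normality $\rho$ is the
restriction of a polynomial, which can be taken real. Subtracting \eqref{gauge} with
$X_1=-X_2=\rho I/2$ and $h_1=h_2=0$, we get $\dot a|_{\Pi_1}=0$ and
$\dot b|_{\Pi_2}=0$.

Now $u^\top\dot av=0$ whenever $c^\top u=c^\top v=0$. For dependent vectors $u,v$ this
is skew-symmetry. For independent ones it holds because matrices of corank $2$ are
dense among those with $c^\top u=c^\top v=0$. By Proposition \ref{prop-alg}(iii),
$u^\top\dot av$ lies in the ideal generated by the entries of $c^\top u$ and
$c^\top v$. Taking the part bilinear in $u,v$ and skew-symmetrizing gives
$\dot a=ch_2-h_2^\top c^\top$. In the same way $\dot b=h_1^\top c-c^\top h_1$.
Subtracting \eqref{gauge} with these $h_1,h_2$ and $X_1=X_2=0$ makes $Y$ divisible by
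$t$, and then $Y/t\in\mathcal D$.
\end{proof}

The following consequence is an analogue of Dixmier's theorem on adjoint vector fields
\cite{Di}. See \cite{Pa} for statements of this kind for other representations.

\begin{lem}\label{lem-Dix}
Let $N$ be a smooth or analytic germ of a map to $\fp$, with $e=N(0)$ nilpotent, which
is transversal to $K\cdot e$. If a $\fp$-valued germ $Y$ satisfies $\tr(YN^j)=0$ for
all $j\ge0$, then $Y=[X,N]$ for a $\fk$-valued germ $X$.
\end{lem}

\begin{proof}
First let $N$ be the identity map of $(\fp,e)$ and let $Y$ be a formal series in
$\F$-linear coordinates. For $M=\alpha(x-N)$ we have
\[
d\Pf_M(\alpha Y)=\tfrac12\Pf M\cdot\tr\big((x-N)^{-1}Y\big)=0 .
\]
The reduced matrix of $M$ is transversal, so $\alpha Y$ is zero in $\mathcal T(M)$ by
Lemma \ref{lem-log}. By Lemma \ref{lem-T}, $Y=[X,N]$.

By the Cayley--Hamilton theorem only finitely many $j$ matter, so the assertion is the
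exactness of a sequence of three finite free modules. By flatness it passes from formal
to convergent series, and then to analytic or smooth germs for any submersion $N$. In
general, apply this to the submersion $(g,z)\mapsto gN(z)g^{-1}$, $g\in K$, and to
$gYg^{-1}$. Then put $g=I$.
\end{proof}

\subsection{Formal classification}

\begin{prop}\label{prop-formal}
Let $\Omega,\Omega'$ be transversal reduced matrices whose Pfaffians differ by a unit.

{\rm(i)} If $\lambda\ne1$ and $m\ge2$, then $\Omega'$ is formally congruent to
$\gamma\Omega$ for some $\gamma\in\Gamma_\lambda$.

{\rm(ii)} If $\lambda=1$ and $\Omega'\equiv\Omega\bmod x$, then they are congruent by a
formal matrix $G\equiv I\bmod x$.
\end{prop}

\begin{proof}
The two matrices have the same size, since the Pfaffian determines $m$. We first choose
weights of the variables and arrange that $\Omega$ and $\Omega'$ have the same leading
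part $\Omega_1$, which is of weight $1$ and transversal.

\emph{Case $\lambda\ne0,1$.} Give all variables weight $1$. The linear parts
$\Omega_1,\Omega_1'$ are surjective and have proportional Pfaffians. They have the same
kernel, namely the space of translations preserving the polynomial $\Pf\Omega_1$. So
they differ by a linear automorphism multiplying $\Pf$ by a constant. By Proposition
\ref{prop-alg}(i) they become equal after a twist and a constant congruence.

\emph{Case $\lambda=1$.} Give $z$ weight $1$ and $x$ weight $2$. There is nothing to
arrange.

\emph{Case $\lambda=0$.} The entries of $c(0,z)$ generate the same ideal as the
derivatives of $\det c(0,z)$ of order less than $m$. Hence they generate the same ideal
as the entries of $c'(0,z)$. Take coordinates $z=(c_0,y)$ with $c_0=c(0,z)$. Give $x$
and $c_0$ weight $1$, and $y$ weight $0$. The leading parts are
\[
(a_Z(y),\,b_Z(y),\,c_0)\qquad\text{and}\qquad(a_Z'(y),\,b_Z'(y),\,L_yc_0),
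\]
with $L_y$ linear and invertible. Their Pfaffians differ by a unit of $\R[[y]]$, so
$L_y$ multiplies $\det$ by a unit. By Proposition \ref{prop-alg}(i), $GL_m\times GL_m$
maps submersively onto an open subgroup of index two in the group of linear maps with
this property. So after a twist and a congruence depending on $y$ we have
$L_y=\mathrm{id}$.

The minors in \eqref{expand} are linearly independent, and therefore
$a_Z'\otimes b_Z'=a_Z\otimes b_Z$ over the factorial ring $\R[[y]]$. If $m\ge3$,
transversality shows that the entries of each of these four matrices have no common
factor. Thus $a'_Z=\rho a_Z$ and $b'_Z=\rho^{-1}b_Z$ with a unit $\rho$. If $m=2$, each of
the four matrices is given by a single unit or prime element. The same conclusion then
holds, possibly after the twist $(b,a,c)$, which is needed only if $a$ or $b$ vanishes at
the origin. A congruence by $\diag(|\rho|^{-1/2}I,|\rho|^{1/2}I)$ gives $\rho=\pm1$, and a
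twist gives $\rho=1$.

In all cases suppose now that $\Omega'-\Omega$ starts with a term $Y$ of weight $j\ge2$.
Let $\Pf\Omega'=u\Pf\Omega$. The terms of weight $m+j-1$ in
$\Pf\Omega'-\Pf\Omega=(u-1)\Pf\Omega$ show that $\Pf\Omega_1$ divides
$d\Pf_{\Omega_1}(Y)$. By Lemma \ref{lem-log}, $Y=X^\top\Omega_1+\Omega_1X$, and we can take
$X$ of weight $j-1$. The congruence of $\Omega'$ by $I-X$ raises $j$. The product of these
congruences converges formally.

In case (ii), $Y$ is divisible by $x$ and $\Omega_1$ does not involve $x$. We apply Lemma
\ref{lem-log} to $Y/x$ and obtain $X$ divisible by $x$ at every step.
\end{proof}

\subsection{From formal to smooth or analytic isomorphisms}
We combine the homotopy method with the contraction of a Slodowy slice.

\begin{prop}\label{prop-conv}
Let two versal $\lambda$-blocks have $\det(x-N)=\det(x-N')$, and let $G^\top M'G=M$ with
$G$ formal. Then the blocks are isomorphic. If $\lambda=1$, $\beta=\beta'$ and
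$G\equiv I\bmod x$, the isomorphism can be taken inner.
\end{prop}

\begin{proof}
If $\lambda\ne0,1$, we add a parameter $\mu\in\F$ and replace $x$ by $x+\mu$ in $M,M',G$;
at the end we put $\mu=0$. Thus in all cases we may assume that $N$ is transversal to the
orbit of $e=N(0)$.

Take $h,f$ from Proposition \ref{prop-KR}, with $h=f=0$ if $e=0$. The centralizer $\fp^f$
of $f$ in $\fp$ is a complement to $[\fk,e]$, and the eigenvalues of $\mathrm{ad}\,h$ on it
are non-positive integers. The map $K\times(e+\fp^f)\to\fp$ is a submersion at $(I,e)$. So
after a change of frame $N$ is a submersion to $e+\fp^f$, and in suitable coordinates
$z=(\zeta,y)$, $\zeta\in\fp^f$, we have $N=e+\zeta$. Put
\[
\delta_\eps(\zeta,y)=(\eps^2\,\eps^{-h}\zeta\,\eps^{h},\ \eps y).
\]
This linear map is polynomial in $\eps$ and vanishes at $\eps=0$, and
\begin{equation}\label{hom}
N\circ\delta_\eps=\eps^2\,\eps^{-h}N\eps^h .
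\end{equation}

Lemma \ref{lem-res} gives a formal isomorphism. In frames with $\alpha'=\alpha$ it is a
formal map to $K$. Approximating it by an actual map to $K$, we arrange that $N'-N$
vanishes at $0$ to as high an order as we wish. If this order is large, then
\[
N_\eps=\eps^{-2}\eps^h(N'\circ\delta_\eps)\eps^{-h}
=N+\eps^{-2}\eps^h\big((N'-N)\circ\delta_\eps\big)\eps^{-h}
\]
is smooth or analytic in $(\eps,z)$ near $[0,1]\times\{0\}$. It has the same 1-jet at $z=0$
as $N$, and $N_0=N$, $N_1=N'$. By \eqref{hom}, $\det(x-N_\eps)=\det(x-N)$. Hence
$\tr(\dot N_\eps N_\eps^j)=0$ for all $j\geq0$, where the dot is $\partial/\partial\eps$.

By Lemma \ref{lem-Dix}, $\dot N_\eps=[X,N_\eps]$ near any point $(\eps_0,0)$. Integrating
$\dot g=Xg$, we see that the isomorphism class of the block is locally constant in $\eps$.
It is therefore constant on $[0,1]$.

Now consider the last assertion. By transversality $\det\beta$ has a non-zero Taylor series
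and is non-zero on a dense set. The formal isomorphism $\sum G_iN^i$ has the form
$I+H\beta$, and $H$ satisfies \eqref{H}. The derivative of the left side of \eqref{H} with
respect to $H$ is $\dot H\mapsto\Xi-\Xi^\top$, where $\Xi=(I+\beta H)^\top\dot H$. It maps onto
the skew-symmetric matrices. By the implicit function theorem $H$ is approximated to any
order by actual solutions of \eqref{H}. So after an inner automorphism $\alpha'-\alpha$
vanishes to high order.

Put
\[
\alpha_\eps=(\eps^{-h})^\top(\alpha'\circ\delta_\eps)\,\eps^{-h}.
\]
This family joins $\alpha$ to $\alpha'$ and has constant 1-jet at $z=0$. By \eqref{hom},
$-\alpha_\eps^{-1}\beta$ is given by the same formula as $N_\eps$ above. The operator
$Y=\alpha_\eps^{-1}\dot\alpha_\eps$ is $\alpha_\eps$-self-adjoint and
$\dot N_\eps=-YN_\eps$. Hence $\tr(YN_\eps^j)=0$ for $j\ge1$. By the Cayley--Hamilton theorem
and the density of the set $\det\beta\ne0$, this holds for $j=0$ too.

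Apply Lemma \ref{lem-Dix} in a frame where $\alpha_\eps$ is constant. Near $(\eps_0,0)$ it
gives $Y=[\Sigma\alpha_\eps,N_\eps]$ with $\Sigma$ symmetric, that is,
\[
\dot\alpha_\eps=\beta\Sigma\alpha_\eps-\alpha_\eps\Sigma\beta .
\]
Solve $\dot H=\Sigma(I+\beta H)$ with $H=0$ at $\eps=\eps_0$. Then $g=I+H\beta$ satisfies
$\dot g=\Sigma\beta g$, so $g^\top\beta g$ and $g^\top\alpha_\eps g$ do not depend on $\eps$.
Thus the class of $\alpha_\eps$ under inner automorphisms is locally constant, hence
constant.
\end{proof}

\section{Theorems on a complete system of invariants}\label{sec-main}

\subsection{Versal tuples}

\begin{thm}\label{thm-A}
Two versal tuples \eqref{tu} are equivalent if and only if there is a local diffeomorphism
$\phi\colon Q\to Q'$ which matches the forms $\omega_Q$, the characteristic polynomials, and
the symbols of corresponding blocks. Every such $\phi$ extends to an equivalence.
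\end{thm}

\begin{proof}
The ``only if'' part holds because all these objects are intrinsic. For the ``if'' part,
identify $Q$ with $Q'$ by $\phi$. We check the assumptions of Proposition \ref{prop-glue}.
For every $\lambda$ the two $\lambda$-blocks have the same rank and the same $\det(x-N)$, and
$\Pf\Omega'=u\Pf\Omega$ with a unit $u\in\mathcal R$, which is even in the graded cases.

Let $\lambda\ne1$ and $m=1$; this includes $\lambda=\infty$. Then $\Omega'$ is congruent to
$\Omega$ by $\diag(u,1)$, and the blocks are isomorphic by Lemma \ref{lem-res}.

Let $\lambda\ne1$ and $m\ge2$. By Proposition \ref{prop-formal}(i), $\Omega'$ is formally
congruent to some $\gamma\Omega$. The symbols agree, so $\gamma=1$ by Lemma
\ref{lem-distinct}. The blocks are isomorphic by Proposition \ref{prop-conv}.

Let $\lambda=1$. With the identification of Proposition \ref{prop-glue} we have
$M'\equiv M\bmod x$. Perform the same Gram--Schmidt steps on both pencils. The two
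transformations agree modulo $x$, and so do the reduced matrices. By Proposition
\ref{prop-formal}(ii), $G^\top M'G=M$ with a formal $G\equiv I\bmod x$. Proposition
\ref{prop-conv} gives an inner isomorphism, and $\det\beta\ne0$ on a dense set by versality.
\end{proof}

\begin{thm}\label{thm-B}
The versal tuples which have the same triple $(Q,\omega_Q,\chi)$ as a given versal tuple
form exactly $\prod_\lambda|\Gamma_\lambda|$ classes with respect to equivalence over $Q$.
The factors are given by \eqref{table}, and a conjugate pair of roots is counted once.
\end{thm}

\begin{proof}
Let $\Omega_\lambda$ be the reduced matrices of the given tuple. By Proposition
\ref{prop-formal} and Lemma \ref{lem-distinct}, any other such tuple has the symbols of
$\gamma_\lambda\Omega_\lambda$ for unique $\gamma_\lambda\in\Gamma_\lambda$. By Theorem
\ref{thm-A} the collection $(\gamma_\lambda)$ is a complete invariant over $Q$. It remains to
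realize every collection.

By Lemma \ref{lem-Higman}, $\gamma\Omega$ is stably congruent to the pencil of a block. This
block has the same $\det(x-N)$ as the original one. We claim that it is versal. A twist is a
linear automorphism of the space of matrices, or of triples $(a,b,c)$, preserving $\Pf$ up to
sign. So it preserves the module of polynomial vector fields $Y$ with $d\Pf(Y)$ divisible by
$\Pf$. By Lemma \ref{lem-log} these are exactly the fields $X^\top\Omega+\Omega X$. Hence
$\gamma$ induces an isomorphism
$\mathcal T(\Omega|_{z=0})\to\mathcal T(\gamma\Omega|_{z=0})$, and it preserves condition
\eqref{vers}.

Replace each symplectic summand $E^\lambda\subset V$ with $\gamma_\lambda\ne1$ by the one
built from the new block, and apply Theorem \ref{thm-real}.
\end{proof}

\subsection{Generic immersions}

\begin{thm}\label{thm-C}
For a generic symplectic or quasi-symplectic immersion all double points are transversal,
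and all those of finite type are versal. For even $k$ there are no others. For odd $k$ the
others form a set of codimension at least $s+1$ in $Q$, which is empty if $5k<6n$.
\end{thm}

\begin{proof}
Transversality of the branches is standard. Let $\Delta$ be the manifold of pairs of 1-jets
of such immersions with distinct sources, a common target and transversal images. The
bundles $E_1,E_2$ are defined over $\Delta$, and so are the blocks near any point of finite
type. Every small variation of the Gram matrix of $E_1\oplus E_2$ is produced by a variation
of the jets, because the Gram map is a submersion. Hence the map $N$ from $\Delta$ to $\fp$ is
transversal to the manifold in Definition \ref{def-versal}, and the preimage of that manifold
is a submanifold of $\Delta$.

Fix the kind of a root ($0$, $1$, another real number, or non-real), the rank of its block,
and a nilpotent orbit. By Proposition \ref{prop-KR} there are finitely many choices. The
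pairs formed by a point of $\Delta$ and a root with these data are locally a graph over one of
the submanifolds just described. So countably many of these submanifolds account for all such
pairs. The pair of 1-jets of a generic immersion is transversal to all of them, and this is
versality.

Let $k$ be odd. We estimate the codimension of the semialgebraic condition $\chi\equiv0$ for
fixed $D$. Write $E_i=\hat E_i\oplus\ell_i$, so that $D$ is non-degenerate on
$\hat E=\hat E_1\oplus\hat E_2$. The form $O$ is given by the following independent data:
\begin{itemize}
\item a $D$-self-adjoint operator $L=-D^{-1}O$ on $\hat E$, interchanging $\hat E_1$ and
$\hat E_2$;
\item vectors $\xi\in\hat E_1$, $\eta\in\hat E_2$, which are $D$-dual to the pairings with
generators of $\ell_2$, $\ell_1$;
\item the pairing $\kappa$ of these generators.
\end{itemize}
The Schur complement of $\hat E$ in $D+xO$ has Pfaffian
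$x\kappa\pm x^2D(\eta,(I-xL)^{-1}\xi)$. So $\chi\equiv0$ if and only if $\kappa=0$ and
$D(\eta,L^j\xi)=0$ for all odd $j$.

Let $L^i\xi$ be the first vector of the sequence $\xi,L\xi,\dots$ which depends linearly on the
preceding ones, and put $p=[i/2]$. These vectors span an isotropic space, so $p\le s$. The
conditions on $\kappa$ and $\eta$ have codimension $p+1$. For fixed independent vectors
$\xi,\dots,L^{i-1}\xi$, the next vector $L^i\xi$ is constrained only by its pairings with
$L^{i-2}\xi,L^{i-4}\xi,\dots$. So it ranges over an affine space of dimension $2s-p$. To be
dependent it must lie in the span of these $p$ vectors, which is a condition of codimension at
least $2s-2p$. The total codimension is at least $2s-p+1\ge s+1$.

Finally, for odd $k$ the inequality $2(k-n)<s+1$ is equivalent to $5k<6n$.
\end{proof}

\subsection{Normal forms and examples}
Let a tuple have $\chi(1,0)\ne0$. Then $V=TQ\oplus E$, and by Theorem \ref{thm-lin} the tuple
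is equivalent to
\begin{equation}\label{nf}
S_i=\{w_i=0\},\qquad
\omega=\sum_{j=1}^{k-n}dp_j\wedge dq_j-\tfrac12\,d\big(w^\top P(1,z)^{-1}dw\big),
\end{equation}
where $z=(p,q)$ and $w=(w_1,w_2)\in\R^r\times\R^r$. Any matrix \eqref{P} with $A,B$ of maximal
rank and $P(1,0)$ invertible can occur here.

Take $2n=8$ and $k=6$, and let $A=B$ be the standard area form, so that $\chi=t-\det C$. Let
$C$ be a linear isomorphism from $Q=\R^4$ to the $2\times2$ matrices with
\[
\det C=p_1^2+q_1^2-2(p_2^2+q_2^2).
\]
The tuple is versal, and Theorem \ref{thm-B} gives four classes over $Q$. They correspond to
the four components of $O(2,2)$. The linear part of any symplectomorphism of $Q$ preserving
$\det C$ lies in the connected group $SO(2)\times SO(2)$, and so it fixes each symbol. We obtain
four non-equivalent tuples with the same triple $(Q,\omega_Q,\chi)$ and isomorphic
linearizations at $0$. Thus the symbols cannot be omitted.

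Versality cannot be omitted either. For the same $A,B$ and
$C=\left(\begin{smallmatrix}0&\psi(z)\\0&0\end{smallmatrix}\right)$ we have $\chi=t$ for every
function $\psi$, while the ideal generated by $\psi$ is an invariant.

\subsection{The case of odd $k$ with $5k>6n$. Additional moduli}

\begin{thm}\label{thm-D}
Let $k$ be odd and $5k>6n$. There is a quasi-symplectic immersion of two $k$-discs into
$\R^{2n}$ such that every $C^2$-close immersion has a double point with the following
property. Its tuple belongs to a one-parameter family of pairwise non-equivalent tuples with
the same $Q$, the same $\omega_Q$, and even the same matrix $P(t,z)$.
\end{thm}

\begin{proof}
Here $s\ge1$ and $\dim Q\ge s+1$. Let $E$ have the frame $v_j,v_j'$ $(0\le j\le s)$, $u_j,u_j'$
$(1\le j\le s)$. The unprimed vectors with even index and the primed vectors with odd index
span $E_1$; the others span $E_2$. Let the only non-zero pairings be
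\begin{gather*}
\omega(u_j,v_j)=\omega(u_j',v_j')=1,\qquad
\omega(u_j,v_{j-1})=\omega(u_j',v_{j-1}')=-1,\\
\omega(v_j,v_j')=y_j(z).
\end{gather*}
Then $A$ and $B$ have kernels $\ell_1=\R v_0$ and $\ell_2=\R v_0'$. The vectors
$v(x)=\sum x^jv_j$ and $v'(x)=\sum x^jv'_j$ are orthogonal to all $u_j,u_j'$ for the form
$D+xO$. Using them in place of $v_0,v_0'$, we find $\Pf(D+xO)=\pm\sum y_jx^{2j+1}$. So we can
choose linear functions $y_j(z)$ such that
\[
\chi=z_1+z_2(t-1)+\dots+z_{s+1}(t-1)^s .
\]
Since $\chi(1,z)=z_1$, the bundle $E$ is the orthogonal sum of a symplectic bundle and a plane
with $z_1$ times an area form.

Let $Q\subset\R^{2n}$ be the product of the surface
$(p_1,q_1,p_2,q_2)=(z_1^2/2,z_2,z_1,0)$ in $\R^4$ and a symplectic subspace of $\R^{2n-4}$. The
bundle $TQ^\perp$ has the same description as $E$, so we can identify them. Theorem
\ref{thm-real} gives a tuple, and hence an immersion. At $0$ the differential
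$d\chi\colon T_0Q\to\R[t]_{\le s}$ is onto, and it is injective on the plane
$\ker\omega_Q=\langle\partial_{z_1},\partial_{z_2}\rangle$.

Every $C^2$-close immersion therefore has a nearby double point with $\chi\equiv0$, which we
take as the origin. There $\ker\omega_Q=\ker(D+O)$ is still a plane, and $d\chi$, which is
defined up to a scalar, is injective on it.

At this point the pencil $D+xO$ has corank $2$ for all $x$. Its Kronecker form \cite{Th} thus
has two singular blocks, of sizes $2d_1+1$ and $2d_2+1$, with $d_1+d_2\le2s$. The equation
$(D+xO)w(x)=0$ has no non-zero polynomial solution of degree less than $s$, since this is an
open condition which holds in the model. Hence $d_1=d_2=s$. The solutions of degree at most $s$
form a plane, which evaluation at $x=0$ and at $x=1$ maps isomorphically onto
$\ell_1\oplus\ell_2$ and onto $\ker\omega_Q$. In this way $\ell_1$ determines a line
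$\Lambda\subset\ker\omega_Q$. The point
\[
d\chi(\Lambda)\in\mathbb P(\R[t]_{\le s})
\]
is an invariant of the tuple under all equivalences.

Split $TQ$ into the orthogonal sum of a symplectic bundle and a plane bundle. Every
$\sigma\in SL_2(\R)$ acts on the second summand and preserves $\omega_Q$. By Lemma
\ref{lem-Witt} it extends to a symplectic automorphism $\hat\sigma$ of $V$. By Theorem
\ref{thm-real} the bundles $\hat\sigma E_1,\hat\sigma E_2$ define a tuple with the same
$\omega_Q$ and the same $P(t,z)$. Its invariant is $d\chi(\sigma\Lambda)$, which runs through a
projective line as $\sigma$ varies.
\end{proof}

Theorems \ref{thm-A} and \ref{thm-B} give part (a) of Theorem \ref{thm-intro}, Theorem
\ref{thm-C} gives part (b), and Theorem \ref{thm-D} gives part (c).

\end{document}
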